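# 'Einselection' of Any Pointer Observable? A Sum Rule for Basis Ambiguity

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Kastner argued that the derivation of einselection is circular, because it assumes a division of the universe into independent, randomly phased subsystems. I show that granting this assumption does not secure the conclusion. Take $n$ subsystems with independent random initial states, an arbitrary Hamiltonian of spectral width $W$, and a tolerance $\delta$. For all but $O(\log(W/\delta))$ of the subsystems, any rotation of the subsystem's initial state can be effected, to a given accuracy, by a change of factorization. This change leaves the environment's initial state as it was and alters the Hamiltonian by at most $\delta$ in operator norm. So if 'alive' and 'dead' are einselected in one factorization, 'alive + dead' and 'alive − dead' are einselected in another, with the same local interactions and the same redundancy, for times of order $1/\delta$. The proof rests on a sum rule that is independent of the subsystem dimensions and optimal up to a constant factor. No randomness is needed if the pointer observables are conserved. A second theorem produces redundant records of any basis even when the original factorization has none.

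## 1. Introduction

An Everettian must explain why the universal state branches in one way rather than another. The usual explanation is einselection: an environment monitors one observable of a system (Zurek 1982) and stores many copies of its value (Zurek 2009). Kastner (2014) objected that this presupposes distinguishable subsystems with random phases, much as the H-theorem presupposes molecular chaos.

There is a natural reply. The Everettian may postulate that there is *some* factorization of Hilbert space in which the Hamiltonian is local and the initial state is unentangled and suitably random. Einselection is then to be applied in that factorization. A charge of circularity leaves open whether this postulate would do the job. The purpose of this paper is to prove that, in a universe with many systems, no robust version of it does.

That decoherence depends on the factorization is well known (Zanardi 2001; Schmelzer 2009; Dugić and Jeknić-Dugić 2012; Schwindt 2012). Once a factorization is fixed, redundancy strongly constrains the pointer observables (Brandão, Piani and Horodecki 2015; Riedel 2017). Attention has therefore turned to fixing it. Cotler, Penington and Ranard (2019) showed that if one local Hamiltonian in a given class is determined by its spectrum, up to evident equivalences, then almost all are. Carroll and Singh (2021) proposed selecting the factorization by its quasi-classical behavior.

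Stoica (2022) answered that symmetries of the Hamiltonian carry any such structure into others. His general argument does not produce a prescribed pointer basis together with an unentangled initial state. Soulas, Franzmann and Di Biagio (2025) replied that only relational differences should count, and showed that a Hamiltonian and a state can determine a factorization in that sense (but see Stoica 2026).

Two earlier results are closest to mine. Stoica (2023) found an exact symmetry that exchanges the outcomes in an ideal measurement model. Theorem 1 below gives approximate symmetries for *every* Hamiltonian and *every* rotation of the system, with an optimal bound on the exceptions. Adil et al. (2024) showed that every Hamiltonian has bipartite factorizations with pointer states built from its energy eigenstates, and left aside the multipartite setting of Quantum Darwinism. Theorem 2 treats that setting, with the system, its initial environment and its pointer basis all prescribed in advance.

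## 2. Review of the premises of 'einselection'

In the model of Zurek (1982), a central spin is coupled to a bath by

$$H=-Z\otimes\sum_k g_kZ_k . \tag{1}$$

For a product initial state, the off-diagonal elements of the central spin's density matrix are multiplied by

$$z(t)=\prod_k\big(\cos 2g_kt+i\langle Z_k\rangle\sin 2g_kt\big) \tag{2}$$

or by its conjugate. The usual argument has two premises. Random initial states and couplings make $z(t)$ small, and the conservation of $Z$ makes the resulting branches stable.

A universe contains many systems, so consider a finite-dimensional space

$$\mathcal H=\mathcal H_1\otimes\cdots\otimes\mathcal H_n\otimes\mathcal H_0,\qquad d_k=\dim\mathcal H_k\ge2,$$

with Hamiltonian $H$ and initial state $\varphi_1\otimes\cdots\otimes\varphi_n\otimes\xi$. The last factor contains everything else, and $\xi$ is any fixed pure state, however entangled internally. I set $\hbar=1$.

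Two orthonormal bases of $\mathbb C^d$ are *mutually unbiased* if all their squared overlaps equal $1/d$. Call a distribution of pure states *complementary* if it can be sampled by drawing a mutually unbiased pair of bases in any manner, and then drawing one of the $2d$ vectors uniformly. The uniform (Haar) distribution is complementary. So is the random-phase ensemble $(|0\rangle+e^{i\theta}|1\rangle)/\sqrt2$ with $\theta$ uniform.[1]

Fix $0<\lambda\le1$. Each of the following is a many-system form of one premise, and either alone will suffice.

**(A) Random initial states.** The $\varphi_k$ are independent. With probability $\lambda$, $\varphi_k$ is drawn from a complementary distribution, and otherwise from an arbitrary one. Nothing is assumed about $H$.

**(B) Conserved pointers.** Each $\mathcal H_k$ has an orthonormal basis $\{|a\rangle\}$ whose projectors commute with $H$. The $\varphi_k$ are fixed, with $|\langle a|\varphi_k\rangle|^2\ge\lambda/d_k$ for all $a$.

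For example, (B) covers $n$ copies of model (1), with all the bath spins placed in $\mathcal H_0$ and with arbitrary interactions among the baths.

To discuss system $j$, let $J_j:\mathcal H_j\to\mathcal H$ be the isometry sending $\chi$ to the initial state with $\varphi_j$ replaced by $\chi$. I drop the index $j$ when it is fixed. For an operator $A$ with domain $\mathcal H_j$, put

$$\|A\|_{\rm av}^2=\frac1d\operatorname{tr}A^\dagger A .$$

This is the mean of $\|Ab\|^2$ over any orthonormal basis $\{b\}$. For a single unit vector, $\|A\chi\|\le\sqrt d\,\|A\|_{\rm av}$. An operator norm carries no subscript.

A *factorization* is a unitary $U$ from $\mathcal H$ to a tensor product. In it the Hamiltonian is $UHU^\dagger$ and a state $\psi$ is $U\psi$. The ordinary factorization is $U=1$.

A basis $\{b\}$ of $\mathcal H_j$ divides the universal state into branches proportional to $e^{-iHt}Jb$. Consider projectors $P_b=Q_b^{(0)}\otimes Q_b^{(1)}\otimes\cdots\otimes Q_b^{(R)}$ acting on the system factor and on $R\geq1$ disjoint fragments of the environment. On each of these the $Q_b$ are mutually orthogonal, and on the system they have rank one. I say that the basis is *recorded with redundancy $R$ and error $r(t)$*, where

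$$r(t)^2=\frac1d\sum_b\big\|(1-P_b)\,Ue^{-iHt}Jb\big\|^2. \tag{3}$$

When $r(t)=0$, the system is completely decohered and each fragment identifies the branch with certainty.

## 3. If the premises are granted, is a basis selected?

Let $W$ be the difference between the extreme eigenvalues of $H$, and let $\delta>0$. Cover the spectrum by

$$N=\lfloor W/\delta\rfloor+1$$

disjoint cells of width $\delta$, with spectral projectors $\Pi_\alpha$. Let $\tilde H$ be obtained by moving each eigenvalue to the midpoint of its cell, so that $\|H-\tilde H\|\le\delta/2$.

The operators $M_\alpha=J_j^\dagger\Pi_\alpha J_j$ are positive and sum to the identity. They describe what a measurement of the total energy would reveal about system $j$. Define the *exposure* $\varepsilon_j$ of that system by

$$\varepsilon_j^2=\min_{c_\alpha\in\mathbb R}\ \sum_\alpha\big\|\sqrt{M_\alpha}-c_\alpha1\big\|_{\rm av}^2. \tag{4}$$

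It depends on the states of the other systems, but not on $\varphi_j$.

**Theorem 1.**

*(i) Under either (A) or (B),*

$$\sum_{j=1}^n\mathbb E\,\varepsilon_j^2\le\frac2\lambda\ln N. \tag{5}$$

*(ii) For every $j$ and every unitary $u$ on $\mathcal H_j$, there is a unitary $V$ on $\mathcal H$ such that*

$$\|VHV^\dagger-H\|\le\delta,\qquad\|VJ_j-J_ju\|_{\rm av}\le2\varepsilon_j. \tag{6}$$

By (5), the expected number of systems with exposure above $\varepsilon$ is at most $2\ln N/(\lambda\varepsilon^2)$. This bound involves neither $n$ nor the dimensions, and the exceptional set does not depend on $u$.

The proof uses the basic properties of quantum mutual information $I$ and relative entropy $D$, with natural logarithms, and two further facts.[2] First, for probability distributions $p$ and $q$, Jensen's inequality gives

$$D(p\|q)\ge-2\ln\sum_i\sqrt{p_iq_i}\ge\sum_i(\sqrt{p_i}-\sqrt{q_i})^2. \tag{7}$$

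Second, let $Y$ and $Y'$ be the outcomes of measuring a $d$-level system $A$ in two mutually unbiased bases, and let $C$ be any other system. Berta et al. (2010) proved that the conditional von Neumann entropies satisfy

$$S(Y|C)+S(Y'|C)\ge\ln d+S(A|C).$$

If $A$ is maximally mixed, then $S(Y)=S(Y')=S(A)=\ln d$, and this becomes

$$I(Y:C)+I(Y':C)\le I(A:C). \tag{8}$$

*Proof of (i) under (A).* Suppose first that each $\varphi_k$ is uniform on the $2d_k$ vectors of a fixed mutually unbiased pair.

Replace each system's state by a maximally entangled state with a reference $A_k$. Measure $\{\Pi_\alpha\}$ on $\mathcal H$, call the outcome $E$, and discard $\mathcal H$. The joint state of the references alone is still a product of maximally mixed states.

Let $X_k$ consist of a fair coin, which chooses one of the two bases, and the outcome of measuring $A_k$ in the complex conjugate of that basis. This measurement prepares the corresponding vector $\varphi_k$, with the required distribution, and it commutes with the energy measurement. Write $X_{-j}$ for all the $X_k$ with $k\ne j$. Given $X_{-j}$, the state of $EA_j$ is therefore

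$$\sum_\alpha|\alpha\rangle\langle\alpha|\otimes M_\alpha^{T}/d .$$

Put $\mu_\alpha=\operatorname{tr}M_\alpha/d$. Applying (7) to the eigenvalues of each $M_\alpha$, the mutual information of this state is

$$\sum_{\alpha:\,\mu_\alpha>0}\mu_\alpha D\Big(\frac{M_\alpha}{d\mu_\alpha}\Big\|\frac1d\Big)\ge\sum_\alpha\big\|\sqrt{M_\alpha}-\sqrt{\mu_\alpha}\,1\big\|_{\rm av}^2\ge\varepsilon_j^2 .$$

Since $A_j$ is independent of $X_{-j}$, averaging gives

$$I(A_j:EX_{-j})=I(A_j:E\,|X_{-j})\ge\mathbb E\,\varepsilon_j^2. \tag{9}$$

Now measure the references one at a time, and set

$$I_j=I(E:X_1\ldots X_jA_{j+1}\ldots A_n).$$

Because $E$ is classical, $I_0\le\ln N$. Also $I_n\ge0$. Let $B=X_1\ldots X_{j-1}A_{j+1}\ldots A_n$. Both $A_j$ and $X_j$ are independent of $B$, so the chain rule gives

$$I_{j-1}-I_j=I(A_j:EB)-I(X_j:EB).$$

The coin is independent of $EB$. Hence $I(X_j:EB)$ is the mean of the two terms on the left of (8), with $C=EB$, and is at most $\frac12I(A_j:EB)$. Measuring the remaining references in $B$ cannot increase mutual information. Thus

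$$I_{j-1}-I_j\ge\tfrac12I(A_j:EB)\ge\tfrac12I(A_j:EX_{-j})\ge\tfrac12\mathbb E\,\varepsilon_j^2 .$$

Summing over $j$ yields $\sum_j\mathbb E\varepsilon_j^2\le2\ln N$.

In the general case, call a system *active* if its state is drawn from the complementary distribution. Condition on the set of active systems, on their pairs of bases, and on the states of the inactive systems. Absorb the inactive systems into $\mathcal H_0$. The case just proved applies, and averaging gives

$$\mathbb E\sum_{j\ {\rm active}}\varepsilon_j^2\le2\ln N .$$

The event that $j$ is active has probability $\lambda$ and is independent of $\varepsilon_j$. The left side is therefore $\lambda\sum_j\mathbb E\varepsilon_j^2$. ∎

*Proof of (i) under (B).* Write $s=(s_1,\ldots,s_n)$ for a list of pointer values. Each cell projector has the form $\Pi_\alpha=\sum_s|s\rangle\langle s|\otimes\Pi_{\alpha,s}$. Let the $s_k$ be independent with distributions $p_k(a)=|\langle a|\varphi_k\rangle|^2$. Given $s$, let $E$ take the value $\alpha$ with probability $\langle\xi|\Pi_{\alpha,s}|\xi\rangle$. Call the joint distribution $q$.

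For system $j$, the operator $M_\alpha$ is diagonal with entries $q(\alpha|s_j=a)$. Choose $c_\alpha=\sqrt{q(\alpha)}$ in (4). By (7) and the bound $1/d_j\le p_j(a)/\lambda$,

$$\varepsilon_j^2\le\frac1\lambda\sum_ap_j(a)\,D\big(q(\cdot|s_j=a)\,\big\|\,q(\cdot)\big)=\frac1\lambda I(E:s_j).$$

Independence of the $s_k$ gives $\sum_jI(E:s_j)\le I(E:s)\le\ln N$. ∎

*Proof of (ii).* Let $A$ and $B$ be operators from $\mathcal H_j$ into a common space, and write $|A|=\sqrt{A^\dagger A}$. By polar decomposition, the maximum over unitaries $v$ of that space satisfies

$$\max_v\operatorname{Re}\operatorname{tr}(B^\dagger vA)=\|AB^\dagger\|_1=\big\||A||B|\big\|_1\ge\operatorname{tr}(|A||B|),$$

where $\|\cdot\|_1$ is the trace norm. So some $v$ has $\|vA-B\|_{\rm av}\le\big\||A|-|B|\big\|_{\rm av}$.

Apply this to $A=\Pi_\alpha J$ and $B=\Pi_\alpha Ju$, which both map into the range of $\Pi_\alpha$. We obtain a unitary $V_\alpha$ of that range such that, for any real $c_\alpha$,

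$$\|V_\alpha\Pi_\alpha J-\Pi_\alpha Ju\|_{\rm av}\le\big\|\sqrt{M_\alpha}-u^\dagger\sqrt{M_\alpha}\,u\big\|_{\rm av}\le2\big\|\sqrt{M_\alpha}-c_\alpha1\big\|_{\rm av}.$$

Let $V=\bigoplus_\alpha V_\alpha$. The ranges are orthogonal, so the squared errors add, and the second inequality in (6) follows. Since $V$ commutes with $\tilde H$, we also have $\|VHV^\dagger-H\|\le2\|H-\tilde H\|\le\delta$. ∎

Now regard $V$ as a new factorization of the same universe. Its Hamiltonian has the same terms and couplings as before, apart from a correction of total norm at most $\delta$. Duhamel's formula gives $\|Ve^{-iHt}-e^{-iHt}V\|\le\delta|t|$, so

$$\|Ve^{-iHt}J-e^{-iHt}Ju\|_{\rm av}\le2\varepsilon_j+\delta|t|. \tag{10}$$

Given two orthonormal bases, choose $u$ to carry the second onto the first. The triangle inequality in (3) then gives the following.

**Corollary.** *Suppose that one basis of system $j$ is recorded in the ordinary factorization with redundancy $R$ and error $r(t)$. Then any other orthonormal basis is recorded, with redundancy $R$ and error at most $r(t)+2\varepsilon_j+\delta|t|$, in some factorization $V$ satisfying (6).*

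In particular, the futures of 'alive + dead' and 'alive − dead' are stable, redundantly recorded branches of the same state vector. Any test of classicality that is insensitive to the errors in (6) and (10), and that accepts every initial state of the system, accepts both descriptions. Locality of the Hamiltonian, low initial entanglement and redundancy are tests of this kind, whether applied singly or together.

The two descriptions also differ in a relational respect. Take a two-level system that starts in an equal superposition of its pointer states, and let $u$ carry that superposition to 'alive'. In the ordinary factorization the system becomes almost maximally entangled, and two outcomes are recorded with equal weights. In the factorization $V$ it stays almost pure, and the outcome is almost certainly 'alive'. Other choices of $u$ give any other Born weights.

The tolerance can be very small. With $\delta=We^{-\gamma n}$, the mean of $\varepsilon_j^2$ over the systems is at most $2\gamma/\lambda+O(1/(\lambda n))$. For small $\gamma$ the ambiguity thus affects most systems and lasts for a time exponential in $n$.

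For a numerical illustration, let $\lambda=1$, consider times up to $T$ with $WT\le10^{120}$, and take $\delta=10^{-3}/T$. The right side of (5) is then below $570$, *for all the systems together*. A model containing a single system cannot display this constraint, since that system may be one of the exceptions.

Finally, the proof under (A) used only that $\{\Pi_\alpha\}$ is a projective measurement with $N$ outcomes. Suppose one declares some further observables to be fundamental, commuting with $H$ and with each other. Refining the cells by their values gives a $V$ that preserves them too, with $N$ now the number of refined cells. To expose a fixed fraction of the systems by a fixed amount, one needs $\ln N$ at least of order $\lambda n$. The structure supplied in this way must carry a number of bits proportional to the number of systems it is meant to explain.

## 4. Could the exceptions be fewer?

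Let $\Delta_j$ be the smallest value of $\|VJ_j-J_ju\|_{\rm av}$ over all unitaries with $\|VHV^\dagger-H\|\le\delta$, maximized over $u$. Theorem 1 gives $\sum_j\mathbb E\Delta_j^2\le(8/\lambda)\ln N$. No other construction of $V$ can improve this in general by more than a constant factor.

**Proposition.** *For every $0<\lambda\le1$ there are universes satisfying (A), with arbitrarily large $N$, for which*

$$\sum_j\mathbb E\,\Delta_j^2\ge\frac{\ln N}{252\,\lambda}.$$

*Proof.* Let $\ell=\lfloor1/\lambda\rfloor$, and choose $m\ge1$ with $4^m\ge\ell$. Take $m$ groups of $\ell$ qubits, with

$$H=\delta\sum_{g=1}^m4^g\sum_{k\in\text{group }g}|1\rangle\langle1|_k .$$

Each qubit is active with probability $\lambda$, in which case its state is Haar random. Otherwise its state is $|0\rangle$.

For $j$ in group $g$, put $\tau=\pi/(4^g\delta)$. The operator $e^{-iH\tau}$ acts as $Z$ on each qubit of group $g$, and as the identity on higher groups. On each qubit of group $g-p$ it applies a relative phase $\pi4^{-p}$. Hence $J^\dagger e^{-iH\tau}J=LZ$, where $L$ is a product of single-qubit expectation values.

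The other members of group $g$ are all inactive with probability $(1-\lambda)^{\ell-1}\ge1/e$. Condition on this event. An inactive qubit contributes $1$ to $L$. An active qubit with relative phase $\theta$ contributes a factor of modulus at least $\cos(\theta/2)\ge1-\theta^2/8$. Each lower group has on average at most one active member. So the conditional mean of $|L|$ is at least

$$1-\sum_{p\ge1}\frac{\pi^216^{-p}}8=1-\frac{\pi^2}{120}>0.9 .$$

Let $u$ be the bit flip. Then $(Ju)^\dagger e^{-iH\tau}(Ju)=-LZ$. For any admissible $V$, however, $(VJ)^\dagger e^{-iH\tau}(VJ)$ is within $\delta\tau\le\pi/4$ of $LZ$. Comparing the two gives

$$2|L|\le\frac\pi4+2\|VJ-Ju\|_{\rm av}.$$

It follows that $\mathbb E\Delta_j\ge(0.9-\pi/8)/e>1/(2e)$, and so $\mathbb E\Delta_j^2>1/30$.

There are $\ell m\ge m/(2\lambda)$ qubits. Also $N\le\ell\,4^{m+1}\le4^{2m+1}$, so $\ln N<4.2\,m$. Combining these bounds proves the claim. ∎

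Adding idle qubits does not affect the argument, so $n$ may be arbitrarily large as well.

## 5. What if the system is not being monitored at all?

The Corollary transfers einselection from one basis to another. One can also obtain it where none was assumed. The construction uses a model of the type studied by Hepp (1972), in which a particle passes a row of detectors. Attaching operations to the steps of a hopping particle is an idea of Feynman (1986).

Suppose all $d_k=d$, and fix a system $j$ and an integer $1\le R<n$. Call a cell *small* if $\operatorname{rank}\Pi_\alpha<d^{R+1}$, and *large* otherwise. For $T>0$ put

$$\beta=\sum_{\alpha\ {\rm small}}\frac{\operatorname{tr}M_\alpha}d,\qquad\eta=\frac1T\int_0^T\Big|\frac1d\operatorname{tr}\big(J^\dagger e^{-iHt}J\big)\Big|^2dt,\qquad\kappa=\sqrt{2(\varepsilon_j^2+\beta)}+\frac{\delta T}2 .$$

**Theorem 2.** *Assume $\varepsilon_j^2+\beta<1$. Let $\{|b\rangle\}$, $b=0,\ldots,d-1$, be any orthonormal basis of $\mathcal H_j$. There is a factorization $U$ into a copy of $\mathcal H_j$, $R$ detectors of dimension $d$, and a particle with positions $x=0,1,\ldots$, together with a Hamiltonian*

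$$K=\sum_xv_x|x\rangle\langle x|+\sum_{x\ge1}\gamma_x\big(G_x\otimes|x\rangle\langle x-1|+{\rm h.c.}\big), \tag{11}$$

*where $G_x$ adds the system's label $b$ to detector $x$ modulo $d$ for $x\le R$, and $G_x=1$ for $x>R$. They have the following properties.*

*(i) $UHU^\dagger-K$ is the sum of an operator of norm at most $\delta/2$ and an operator of rank at most $Nd^{R+1}$.*

*(ii) With $J_0\chi=\chi\otimes|0\ldots0\rangle\otimes|x{=}0\rangle$, one has $\|Ue^{-iHt}J-e^{-iKt}J_0\|_{\rm av}\le\kappa$ for $|t|\le T$.*

*(iii) The basis $\{|b\rangle\}$ is recorded in the $R$ detectors, with*

$$\frac1T\int_0^Tr(t)^2dt\le8\kappa^2+2\sqrt{2R\eta}.$$

*Proof.* The minimum in (4) occurs at $c_\alpha=\operatorname{tr}\sqrt{M_\alpha}/d$. For this choice, $\sum_\alpha c_\alpha^2=1-\varepsilon_j^2$ and $c_\alpha^2\le\operatorname{tr}M_\alpha/d$. Hence the number $c\geq0$ defined by $c^2=\sum_{\rm large}c_\alpha^2$ satisfies $1\ge c^2\ge1-\varepsilon_j^2-\beta>0$.

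In each large cell write $\Pi_\alpha J=w_\alpha\sqrt{M_\alpha}$, with $w_\alpha$ an isometry into the range of $\Pi_\alpha$. The operator $J'=c^{-1}\sum_{\rm large}c_\alpha w_\alpha$ is an isometry, and $\operatorname{tr}(J'^\dagger J)/d=c$. Therefore

$$\|J-J'\|_{\rm av}^2=2-2c\le2(\varepsilon_j^2+\beta). \tag{12}$$

In each large cell, choose a subspace containing the range of $w_\alpha$ whose dimension is the largest available multiple of $d^{R+1}$. Let $\mathcal G$ be the direct sum of these subspaces. Its codimension is at most $Nd^{R+1}$, and is a multiple of $d^{R+1}$ because $\dim\mathcal H$ is. Let $H'$ equal $\tilde H$ on $\mathcal G$ and zero on $\mathcal G^\perp$.

Each chosen subspace, and $\mathcal G^\perp$, can be written as system ⊗ detectors ⊗ a remaining factor. In cell $\alpha$, do this so that $w_\alpha\chi$ becomes $\chi\otimes|0\ldots0\rangle\otimes y_\alpha$ for a unit vector $y_\alpha$. The direct sum of the remaining factors is the particle's space. This defines a unitary $U_0$ with

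$$U_0H'U_0^\dagger=1\otimes h,\qquad U_0J'\chi=\chi\otimes|0\ldots0\rangle\otimes y,$$

where $h$ acts on the particle and $y$ is a unit vector.

Any Hermitian matrix is real and tridiagonal in some orthonormal basis with a prescribed first vector. (Apply the Lanczos procedure, restarting whenever it closes on an invariant subspace.) Let $\{|x\rangle\}$ be such a basis for $h$, with $|0\rangle=y$. Define

$$\Gamma=\sum_xG_x\cdots G_1\otimes|x\rangle\langle x|,\qquad U=\Gamma U_0,\qquad K=UH'U^\dagger=\Gamma(1\otimes h)\Gamma^\dagger ,$$

where the product is empty for $x=0$. Then $K$ has the form (11), and $UJ'=J_0$.

Writing $H-H'=(H-\tilde H)+(\tilde H-H')$ proves (i). The range of $J'$ lies in $\mathcal G$, so $e^{-iH't}J'=e^{-i\tilde Ht}J'$. With (12) and Duhamel's formula, this proves (ii).

For (iii), introduce a $d$-level reference and the unit vectors

$$\Psi(t)=\frac1{\sqrt d}\sum_b|b\rangle\otimes Ue^{-iHt}J|b\rangle,\qquad\Omega_x=\frac1{\sqrt d}\sum_b|b\rangle\otimes\Gamma|b,0\ldots0,x\rangle .$$

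Let $\Psi_K(t)$ be $\Psi(t)$ with $Ue^{-iHt}J$ replaced by $e^{-iKt}J_0$. It is a linear combination of the orthonormal vectors $\Omega_x$, and $\|\Psi-\Psi_K\|\le\kappa$ by (ii).

Let $P_b$ project onto the states in which the system and all detectors read $b$, and put $P=\sum_b|b\rangle\langle b|\otimes P_b$. Then $P\Omega_x=\Omega_x$ for $x\ge R$. If $Q$ projects onto the span of the $\Omega_x$ with $x<R$, it follows that

$$r(t)=\|(1-P)\Psi\|\le\kappa+\|Q\Psi_K\|\le2\kappa+\|Q\Psi\| .$$

The last step is the standard bound on time averages of low-rank projectors (cf. Malabarba et al. 2014). Let $\omega$ be the average of $|\Psi(t)\rangle\langle\Psi(t)|$ over $[0,T]$. Since $\langle\Psi(t')|\Psi(t)\rangle=\operatorname{tr}(J^\dagger e^{-iH(t-t')}J)/d$, we have $\operatorname{tr}\omega^2\le2\eta$. The Cauchy–Schwarz inequality gives $\operatorname{tr}Q\omega\le\sqrt{2R\eta}$. Averaging $r^2\le8\kappa^2+2\|Q\Psi\|^2$ proves (iii). ∎

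The quantity $\beta$ is negligible under either premise. Under (A), the state $\mathbb E\,JJ^\dagger/d$ has operator norm at most $(1-\lambda/2)^n$. Under (B), the same holds after dephasing in the pointer bases, which does not change $\beta$. The small cells have total dimension at most $Nd^{R+1}$, so

$$\mathbb E\,\beta\le Nd^{R+1}e^{-\lambda n/2}.$$

If $\ln N+(R+1)\ln d\le\lambda n/4$, this is exponentially small in $n$. So is the ratio of the rank in (i) to $\dim\mathcal H$.

The remaining requirement, $R\eta\ll1$, says that the universe seldom returns to its initial state. Some such requirement is needed, since no record forms when $H=0$. If the universe contains an isolated copy of model (1) elsewhere, the integrand defining $\eta$ is at most $|z(t/2)|^2$. The decay of $z$ that is supposed to select the basis of that one spin then supplies records of every basis of almost every other system, each in a suitable factorization.

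The particle in (11) is a single large factor, so $K$ is local only in the sense of nearest-neighbor hopping. It is Theorem 1 that preserves the original microscopic locality.

## 6. Conclusion

Independent random initial states, and conserved pointer observables, are the premises on which einselection is usually based. Either one implies that the total energy reveals almost nothing about almost every system. For such a system, the Hamiltonian and the universal state admit a description in which any chosen basis is the einselected one, with any chosen Born weights.

These results concern finite-dimensional universes and criteria that tolerate small errors. They do not exclude a selection rule that depends on exact equalities, although such a rule must be sensitive to changes as small as those in (6). They also leave the Everettian free to take a factorization as primitive, and they do not by themselves favor collapse. But a pointer basis obtained from a primitive factorization owes its uniqueness to that added structure. This was Kastner's contention, and it holds even after the premises she questioned have been granted.

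---

[1] Tensor products of independent complementary ensembles are again complementary. For $\lambda=1$, each 'system' in (A) may therefore be a block of arbitrarily many independently prepared parts, and $u$ may act on the whole block.

[2] Several ingredients are borrowed. Inequality (8) is an information exclusion relation (cf. Coles and Piani 2014). Replacing variables one at a time is standard in work on strong data processing (Polyanskiy and Wu 2015). Part (ii) is Uhlmann's (1976) argument applied within each cell, in the spirit of approximate error correction (Schumacher and Westmoreland 2002). That a specially prepared energy reservoir allows arbitrary rotations under energy conservation is also known (Åberg 2014). What I believe to be new is the sum rule (5), which makes a typical environment serve this purpose for any interacting Hamiltonian, together with its optimality and its consequences for einselection.
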